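\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Skew-Symmetric Classical Invariant Theory without Good Filtrations}
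\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Concini and Procesi have described the invariants of the classical groups
in exterior algebras as quotients of divided-power algebras, over the integers
and in positive characteristic. We give a short, self-contained proof of their
theorem, valid over every commutative ring.

The proof rests on one observation: a nonzero invariant always contains a
standard monomial. It uses no good filtrations, no straightening relations,
and no invariant theory in characteristic zero.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Exterior algebra; classical groups; divided
powers; standard tableaux; highest-weight vectors; Weyl modules.

\tableofcontents

\section*{Introduction}

The two Fundamental Theorems on the vector invariants of a classical group have
analogues in which the coordinates anticommute. A characteristic-free form of
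these analogues was recently obtained by De Concini and Procesi \cite{DP}. The
purpose of this paper is to prove their theorem by elementary means.\smallskip

The basic case is that of $\GL(V)$, with $V$ of rank $n$, acting on
\[
 E=\bigwedge\bigl(V\otimes U^*\oplus W\otimes V^*\bigr).
\]
The contractions $t_{i,j}=\sum_r y_{j,r}x_{r,i}$ have divided powers in $E$,
and these define a homomorphism $q:D\to E$ from a divided-power algebra. The
algebra $D$ has a basis $T^\vee$ dual to the standard bitableaux $T$. The
theorem \cite[Theorems 9.4, 9.5, 9.7 and 9.8]{DP} says that the kernel of $q$
is spanned by the $T^\vee$ with more than $n$ rows. It also says that the image
is a direct summand of $E$, that it gives all the invariants over every field,
and that it has a Weyl filtration.\smallskip

The proof in \cite{DP} combines three theories. The straightening law gives the
kernel. Schur--Weyl duality gives the invariants in characteristic zero. The
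tensor-product and vanishing theorems for good filtrations then show that the
dimension of the invariants is the same in all characteristics.\smallskip

We replace all three by the following fact. To each standard bitableau $T$ with
at most $n$ rows there corresponds a monomial $M_T$ of $E$, and
\[
 \textit{an invariant is determined by its coefficients on the monomials }M_T.
\]
This is proved in Section~\ref{sec:direct}, from one identity between
$2\times2$ matrices and an induction on the number of vectors and covectors. On
the other hand, the coefficient of $M_T$ in $q(S^\vee)$ is $\delta_{S,T}$. The
generators, the relations, the splitting and base change then follow together,
in a few lines (Section~\ref{sec:main}). The Weyl filtration is obtained by
looking at components of highest weight (Section~\ref{sec:weyl}). The only
other ingredient is the standard basis theorem, which is needed to define
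$T^\vee$. It too follows from the displayed fact, as we show in
Section~\ref{sec:basis}.\smallskip

The map $q$, its generating series and the monomials $M_T$ are taken from
\cite{DP}. The closely related skew Howe duality in positive characteristic was
treated with tilting modules by Donkin \cite{Donkin} and by Adamovich and
Rybnikov \cite{AR}. There is also an approach through webs and Elias's light
ladders, which are indexed by paths of dominant weights; see \cite{Elias} and
\cite[Lectures 11--12]{Tub}. The two lemmas of Section~\ref{sec:direct} are
familiar facts about highest-weight vectors. For commuting variables, the
reduction to unitriangular $2\times2$ matrices was used by Richman
\cite{Richman}, and leading monomials of invariants are described by lattice
paths in \cite{CSW}. What we contribute is the remark that such elementary
facts suffice for the whole theorem.\smallskip

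The orthogonal and symplectic groups require one more lemma, a single step of
the Gram--Schmidt process (Section~\ref{sec:other}). For the special linear and
special orthogonal groups see Remark~\ref{rem:SL}.

\part{Recollections}

\section{The exterior algebra and its quadratic invariants}

\subsection{The general linear group}
Let $U,V,W$ be free abelian groups of ranks $a,n,b$, with fixed bases. Then $E$
is the exterior algebra over $\Z$ on the generators
\[
 x_{r,i},\quad y_{j,r}\qquad(1\le r\le n,\ 1\le i\le a,\ 1\le j\le b).
\]
For $I=\{i_1<\dots<i_k\}$ put $x_{r,I}=x_{r,i_1}\cdots x_{r,i_k}$, and define
$y_{J,r}$ in the same way. A basis of $E$ is given by the monomials
\begin{equation}\label{eq:monomial}
 M=\prod_{r=1}^n y_{J_r,r}\,x_{r,I_r},\qquad
 I_r\subseteq[1,a],\quad J_r\subseteq[1,b].
\end{equation}
An element \emph{contains} $M$ if its coefficient on $M$ is not zero.\smallskip

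Throughout, $R$ is an arbitrary commutative ring, and a subscript $R$ denotes
extension of scalars. A matrix $g\in\GL_n(R)$ acts on the algebra $E_R$ by
\[
 g\,x_{s,i}=\sum_r g_{r,s}\,x_{r,i},\qquad
 g\,y_{j,s}=\sum_r (g^{-1})_{s,r}\,y_{j,r}.
\]
This action commutes with that of $\GL(U)\times\GL(W)$. As in \cite{DP},
invariants are those of the group scheme: $E_R^G$ consists of the elements
fixed by $G(R')$ for every commutative $R$-algebra $R'$. The contractions
$t_{i,j}=\sum_r y_{j,r}x_{r,i}$ are $\GL(V)$-invariant.

\subsection{Divided powers}
Let $\omega=\sum_\nu c_\nu m_\nu$ be a linear combination of monomials of
degree two, in an exterior algebra over a commutative ring. Put
\[
 \Exp(\omega)=\prod_\nu(1+c_\nu m_\nu),
\]
and let $\omega^{[s]}$ be the component of degree $2s$ of this product. The
operation $\Exp$ turns sums into products and commutes with linear
substitutions of the generators. Indeed, these are polynomial identities over
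$\Z$ in the coefficients involved, and over a $\Q$-algebra $\Exp$ is the
ordinary exponential. In particular, if $\omega$ is invariant then so is each
$\omega^{[s]}$.

\section{Standard monomials and the generating series}

\subsection{Standard bitableaux}
For sets $I=\{i_1<i_2<\cdots\}$ and $I'=\{i'_1<i'_2<\cdots\}$, write
$I\preceq I'$ if $|I|\ge|I'|$ and $i_p\le i'_p$ for all $p\le|I'|$. Now
$|I\cap[1,k]|\ge p$ means that $i_p$ exists and is at most $k$. Hence
\begin{equation}\label{eq:order}
 I\preceq I'\quad\Longleftrightarrow\quad
 |I\cap[1,k]|\ge|I'\cap[1,k]|\ \text{ for all }k.
\end{equation}

Let $A=\Z[u_{i,j}]=\Sym(U\otimes W^*)$, and let $[I\mid J]$ be the minor of
$(u_{i,j})$ with rows $I$ and columns $J$. A \emph{standard bitableau} is a
pair of chains of nonempty sets
\[
 I_1\preceq\dots\preceq I_s\ \text{ in }[1,a],\qquad
 J_1\preceq\dots\preceq J_s\ \text{ in }[1,b],\qquad |I_r|=|J_r|=\lambda_r.
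\]
We identify it with the polynomial $T=\prod_r[I_r\mid J_r]$. Its \emph{shape}
is the partition $\lambda$. It is \emph{admissible} if $s\le n$, that is, if
$\lambda$ fits in the $n\times\min(a,b)$ rectangle. In that case we put
$I_r=J_r=\emptyset$ and $\lambda_r=0$ for $s<r\le n$.

\begin{theorem}[Doubilet--Rota--Stein \cite{DRS}]\label{thm:basis}
The standard bitableaux form a $\Z$-basis of $A$.
\end{theorem}

A proof is included in Section~\ref{sec:basis}.

\subsection{The generating series}
The graded dual $D$ of $A$ is the divided-power algebra on variables $z_{i,j}$.
The basis dual to the monomials $u^\alpha$ consists of the elements
$z^{[\alpha]}=\prod z_{i,j}^{\alpha_{i,j}}/\alpha_{i,j}!$ of $\Q[z_{i,j}]$. The
basis dual to the standard bitableaux $T$ is denoted by $T^\vee$.\smallskip

The substitution $z_{i,j}\mapsto t_{i,j}$ restricts to a ring homomorphism
\[
 q:D\longrightarrow E,\qquad
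 q(z^{[\alpha]})=\prod_{i,j}t_{i,j}^{[\alpha_{i,j}]},
\]
which doubles degrees and takes its values in the invariants. Equivalently,
\[
 q(\varphi)=(\varphi\otimes1)(\mathcal G),\qquad
 \mathcal G=\Exp\Bigl(\sum_{i,j}u_{i,j}t_{i,j}\Bigr)\in A\otimes E.
\]
The group $\GL(U)\times\GL(W)$ fixes $\sum u_{i,j}t_{i,j}$. It therefore fixes
$\mathcal G$, and $q$ is equivariant.

\begin{lemma}[{cf.\ \cite[Lemma 9.2]{DP}}]\label{lem:coeff}
If $|I_r|=|J_r|$ for all $r$, the coefficient of the monomial
\eqref{eq:monomial} in $\mathcal G$ is $\pm\prod_r[I_r\mid J_r]$.
\end{lemma}

\begin{proof}
Fix $r$ and put $\bar y_i=\sum_j u_{i,j}y_{j,r}$. The ordered product of the
$\bar y_i$, $i\in I$, equals $\sum_J[I\mid J]\,y_{J,r}$. Hence
\begin{equation}\label{eq:minors}
 \Exp\Bigl(\sum_{i,j}u_{i,j}y_{j,r}x_{r,i}\Bigr)=\prod_i(1+\bar y_ix_{r,i})
 =\sum_{|I|=|J|}(-1)^{\binom{|I|}2}[I\mid J]\,y_{J,r}\,x_{r,I}.
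\end{equation}
Now multiply over $r$.
\end{proof}

For an admissible $T$, let $M_T$ be the monomial \eqref{eq:monomial} formed
from the sets $I_r,J_r$ of $T$, multiplied by the sign in
Lemma~\ref{lem:coeff}. We call the $M_T$ the \emph{standard monomials} of $E$.
Thus, for $\varphi\in D_R$,
\begin{equation}\label{eq:key}
 \text{the coefficient of $M_T$ in $q(\varphi)$ is }\langle\varphi,T\rangle.
\end{equation}

\part{The general linear group over any ring}

\section{A direct highest-weight argument}\label{sec:direct}

\subsection{Primitive elements}
Give $x_{r,i}$ the weight $\epsilon_r\in\Z^n$ and $y_{j,r}$ the weight
$-\epsilon_r$. We order weights lexicographically. A weight $\mu$ is
\emph{dominant} if $\mu_1\ge\dots\ge\mu_n$.\smallskip

Let $e_{r,s}$ denote the matrix units. For $1\le r<n$ put
$p_r(\tau)=1+\tau e_{r,r+1}$ and $p_r^-(\tau)=1+\tau e_{r+1,r}$. The first
matrix acts by
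\[
 x_{r+1,i}\mapsto x_{r+1,i}+\tau x_{r,i},\qquad
 y_{j,r}\mapsto y_{j,r}-\tau y_{j,r+1},
\]
and fixes the other generators. So $p_r(\tau)$ adds to a monomial only terms of
larger weight. Likewise $p_r^-(\tau)$ adds only terms of smaller weight.

\begin{definition}
An element of $E_R$ is \emph{primitive} if it is homogeneous for the weight and
is fixed by $p_1(1),\dots,p_{n-1}(1)$.
\end{definition}

\begin{lemma}\label{lem:dominant}
The weight $\mu$ of a nonzero primitive element $f$ is dominant.
\end{lemma}

\begin{proof}
The matrix $\sigma=p_r(1)\,p_r^-(-1)\,p_r(1)$ is
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the coordinates
$r,r+1$. So $\sigma f$ is nonzero, and its weight $\mu'$ is obtained from $\mu$
by exchanging $\mu_r$ and $\mu_{r+1}$. Since $p_r(1)f=f$, we have
\[
 p_r(-1)\,\sigma f=p_r^-(-1)\,f.
\]
The left side has the nonzero component $\sigma f$ of weight $\mu'$. All the
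weights on the right side are at most $\mu$. Hence $\mu'\le\mu$, which means
that $\mu_{r+1}\le\mu_r$.
\end{proof}

The generators of $E$ fall into \emph{blocks} $x_i=\{x_{1,i},\dots,x_{n,i}\}$
and $y_j=\{y_{j,1},\dots,y_{j,n}\}$. The span of each block is stable under
$\GL(V)$.

\begin{lemma}\label{lem:extreme}
Divide the blocks into two sets. Write a nonzero primitive element as
$f=\sum_N f_NN$, where the $f_N$ involve only the first set and $N$ runs over
the monomials in the second. If $N$ has least weight among the monomials with
$f_N\ne0$, then $f_N$ is primitive.
\end{lemma}

\begin{proof}
Clearly $f_N$ is homogeneous for the weight. For $p=p_r(1)$ we have
$f=\sum_{N'}(pf_{N'})(pN')$. If $f_{N'}\ne0$, all the terms of $pN'-N'$ have
larger weight than $N$. Comparing the coefficients of $N$ gives $f_N=pf_N$.
\end{proof}

\subsection{Every invariant contains a standard monomial}

\begin{proposition}\label{prop:path}
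List the blocks in any order. Every nonzero primitive element $f$ contains a
monomial whose part in the first $k$ blocks has dominant weight, for every $k$.
\end{proposition}

\begin{proof}
Use induction on the number of blocks; the case of no blocks is trivial. Apply
Lemma~\ref{lem:extreme}, with the last block as the second set, to obtain a
nonzero primitive coefficient $f_N$. By induction $f_N$ contains a monomial
$M'$ of the required kind. Then $f$ contains $M'N$. The only new condition is
that the weight of $M'N$ be dominant, and this is Lemma~\ref{lem:dominant}.
\end{proof}

Let $X=\bigwedge(V\otimes U^*)$ be the subalgebra generated by the $x_{r,i}$.
Call a monomial $\prod_r x_{r,I_r}$ \emph{semistandard} if
$I_1\preceq\dots\preceq I_n$.

\begin{corollary}\label{cor:standard}\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item A nonzero primitive element of $X_R$ contains a semistandard monomial.
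\item A nonzero element of $E_R^{\GL(V)}$ contains a standard monomial.
\end{enumerate}
\end{corollary}

\begin{proof}
An invariant is fixed by the generic diagonal matrix, so it is primitive of
weight zero. In both cases apply Proposition~\ref{prop:path} with the order
\[
 x_1,\ \dots,\ x_a,\ y_b,\ \dots,\ y_1,
\]
and write the resulting monomial $M$ as in \eqref{eq:monomial}. Its part in
$x_1,\dots,x_k$ has weight $(|I_r\cap[1,k]|)_r$. By \eqref{eq:order} we get
$I_1\preceq\dots\preceq I_n$, which proves (i).

In case (ii) the weight of $M$ is zero, so $|I_r|=|J_r|$. For the same reason,
deleting the last $k$ blocks $y_k,\dots,y_1$ leaves a monomial of weight
$(|J_r\cap[1,k]|)_r$. Hence also $J_1\preceq\dots\preceq J_n$.
\end{proof}

\section{The invariant algebra}\label{sec:main}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $R$ be any commutative ring and let $G=\GL(V)$.
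\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The $q(T^\vee)$ with $T$ admissible form an $R$-basis of $E_R^G$. In
particular $q_R:D_R\to E_R^G$ is onto.
\item The $T^\vee$ with $T$ not admissible form an $R$-basis of $\ker q_R$.
\item $E_R$ is the direct sum of $E_R^G$ and the span of the nonstandard
monomials.
\item The natural map $q(D)\otimes R\to E_R^G$ is a
$\GL(U)\times\GL(W)$-equivariant isomorphism of graded algebras.
\item The image of the transpose $q^*:E^*\to A$ is the $\Z$-span of the
admissible standard bitableaux.
\end{enumerate}
\end{theorem}

\begin{proof}
For $f\in E_R$ let $c_T(f)$ be the coefficient of the standard monomial $M_T$.
By \eqref{eq:key},
\[
 c_T(q(S^\vee))=\delta_{S,T}\qquad\text{for $S$ standard and $T$ admissible.}
\]
So the $q(T^\vee)$ with $T$ admissible are linearly independent. Moreover, for
every $f\in E_R$ the difference
\[
 f-\sum_{T\text{ admissible}}c_T(f)\,q(T^\vee)
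\]
contains no standard monomial. If $f$ is invariant, this difference is
invariant, so it vanishes by Corollary~\ref{cor:standard}(ii). This proves (i)
and (iii). Taking $f=q(S^\vee)$ with $S$ not admissible gives $q(S^\vee)=0$,
and (ii) follows.

By (i), applied to $\Z$ and to $R$, the map in (iv) takes a basis to a basis.
Finally, $\mathcal G=\sum_T T\otimes q(T^\vee)$, and only admissible $T$
contribute. The image of $q^*$ is spanned by the coefficients in $\mathcal G$
of the exterior monomials, and the coefficient of $M_T$ is $T$. This gives (v).
\end{proof}

\begin{corollary}\label{cor:generators}
The $R$-algebra $E_R^{\GL(V)}$ is generated by the $t_{i,j}^{[s]}$ with
$1\le s\le n$. If $n!$ is invertible in $R$, the $t_{i,j}$ suffice.
\end{corollary}

\begin{proof}
The image of $q_R$ is generated by all the $t_{i,j}^{[s]}$. These vanish for
$s>n$, because $t_{i,j}$ is a sum of $n$ monomials. For the last assertion use
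$t_{i,j}^s=s!\,t_{i,j}^{[s]}$.
\end{proof}

\begin{example}
Let $a=b=2$. The standard bitableaux which use each row index and each column
index once are $T=u_{1,1}u_{2,2}-u_{1,2}u_{2,1}$, with one row, and
$S=u_{1,1}u_{2,2}$, with two rows. Thus
$S^\vee=z_{1,1}z_{2,2}+z_{1,2}z_{2,1}$. For $n=1$ the invariant $q(S^\vee)$
contains no standard monomial, and we find the relation
$t_{1,1}t_{2,2}+t_{1,2}t_{2,1}=0$.
\end{example}

\section{The Weyl filtration}\label{sec:weyl}

In this section all modules are taken over $R$, and we omit the subscript.

\subsection{Weyl modules}
The part of $X$ of weight $\lambda$ is
$X_\lambda=\bigotimes_{r}\bigwedge^{\lambda_r}U^*$. For a sequence
$C=(i_1\le\dots\le i_k)$ with $k\le n$, put
\[
 \delta(C)=\sum x_{1,s_1}\cdots x_{k,s_k},
\]
summed over the distinct rearrangements $(s_1,\dots,s_k)$ of $C$. These are the
skew determinants of \cite[\S10]{DP}.

Let $\lambda$ be a partition with at most $n$ parts and with column lengths
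$\lambda'_1,\lambda'_2,\dots$. The \emph{Weyl module} $\Delta_\lambda(U^*)$ is
by definition the image of the natural map
$\bigotimes_c\Gamma^{\lambda'_c}U^*\to X_\lambda$, where $\Gamma^k$ denotes the
symmetric tensors of degree $k$ (\cite[\S II.1]{ABW}, \cite[\S4]{DP}).
Explicitly, it is the span of the products $\delta(C_1)\delta(C_2)\cdots$ in
which $C_c$ has length $\lambda'_c$.

\begin{lemma}\label{lem:weyl}
The module $\Delta_\lambda(U^*)$ is the set of primitive elements of
$X_\lambda$. It projects isomorphically onto the span of the semistandard
monomials of weight $\lambda$. In particular it is a direct summand of
$X_\lambda$.
\end{lemma}

\begin{proof}
Put $\bar x_r=\sum_i\theta_ix_{r,i}$, with commuting indeterminates $\theta_i$.
The product $\bar x_1\cdots\bar x_k$ is fixed by every $p_r(1)$, and
$\delta(C)$ is its coefficient on $\theta_{i_1}\cdots\theta_{i_k}$. So the
elements of $\Delta_\lambda(U^*)$ are primitive. By
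Corollary~\ref{cor:standard}(i) the projection is injective on the primitive
elements of $X_\lambda$. It therefore suffices to show that its restriction to
$\Delta_\lambda(U^*)$ is onto.

Let $M=\prod_rx_{r,I_r}$ be semistandard of weight $\lambda$, and let
$C_1,C_2,\dots$ be the columns of the tableau with rows $I_r$. Define the
height of a monomial as the sum of the products $r\cdot i$ over its factors
$x_{r,i}$. Among the rearrangements of a sequence, only the weakly increasing
one maximizes $\sum_r rs_r$. Hence
\[
 \delta(C_1)\delta(C_2)\cdots=\pm M+(\text{terms of smaller height}),
\]
and surjectivity follows by induction on the height.
\end{proof}

The products in the last formula form a basis of $\Delta_\lambda(U^*)$ over
every ring, so this module commutes with base change.

\subsection{The filtration}
Let $F_\lambda$ be the span of the $q(T^\vee)$ with $T$ admissible and of shape
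at most $\lambda$, in the lexicographic order. Define $F_{<\lambda}$ in the
same way. These are graded submodules, and by Theorem~\ref{thm:main} they
commute with base change.

\begin{theorem}\label{thm:weyl}
For every partition $\lambda$ in the $n\times\min(a,b)$ rectangle, $F_\lambda$
is stable under $\GL(U)\times\GL(W)$, and
\[
 F_\lambda/F_{<\lambda}\simeq\Delta_\lambda(U^*)\otimes\Delta_\lambda(W).
\]
\end{theorem}

\begin{proof}
Let $Y_\mu$ be the span of the monomials of weight $-\mu$ in the $y_{j,r}$. An
invariant $f\ne0$ is a sum of components $f_\mu\in X_\mu\otimes Y_\mu$. Let
$f_\nu$ be its \emph{top component}, the nonzero one with $\nu$ largest.

Apply Lemma~\ref{lem:extreme} with the blocks $y_j$ as the second set. By
Lemmas~\ref{lem:dominant} and~\ref{lem:weyl}, $\nu$ is a partition and
$f_\nu\in\Delta_\nu(U^*)\otimes Y_\nu$. Replacing $g$ by ${}^tg^{-1}$ exchanges
the roles of $x$ and $y$, so also $f_\nu\in X_\nu\otimes\Delta_\nu(W)$. Since
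the Weyl modules are direct summands,
\[
 f_\nu\in\Delta_\nu(U^*)\otimes\Delta_\nu(W).
\]
By Lemma~\ref{lem:weyl}, this tensor product projects isomorphically onto the
span of the $M_T$ with $T$ of shape $\nu$. In particular $f_\nu$ contains a
standard monomial.

The only standard monomial in $q(T^\vee)$ is $M_T$, with coefficient $1$. Hence
the top components of the $q(T^\vee)$, for $T$ of shape $\lambda$, lie in
$\Delta_\lambda(U^*)\otimes\Delta_\lambda(W)$ and form a basis of it. It
follows that $F_\lambda$ is the set of invariants with $f_\mu=0$ for all
$\mu>\lambda$. This set is stable, because $\GL(U)\times\GL(W)$ preserves each
$X_\mu\otimes Y_\mu$. The equivariant map $f\mapsto f_\lambda$ induces the
required isomorphism.
\end{proof}

\begin{remark}\label{rem:SL}
A homogeneous $\SL(V)$-invariant of $X$ is primitive of some weight
$(k,\dots,k)$. By Lemma~\ref{lem:weyl} it is a linear combination of products
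of $k$ skew determinants of length $n$, which are themselves invariant. This
recovers \cite[Theorem 10.4]{DP}. The remaining results on $\SL(V)$ and
$\SO(V)$ are deduced in \cite[\S\S11, 15]{DP} from those on $\GL(V)$ and
$\OO(V)$ by adjoining auxiliary vectors. We do not repeat that deduction.
\end{remark}

\part{Other classical groups and standard bases}

\section{The orthogonal and symplectic cases}\label{sec:other}

\subsection{The contraction maps}
Let $G$ be the group scheme defined by $gB\,{}^tg=B$, acting on $X$. In the
orthogonal case $B=1_n$. In the symplectic case $n$ is even and $B$ is block
diagonal, with blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Now let $A=\Z[u_{i,j}]$ be the ring generated by the entries of a generic
$a\times a$ matrix, alternating in the orthogonal case and symmetric in the
symplectic case. Put, respectively,
\[
 \Omega=\sum_{r=1}^n\sum_{i<j}u_{i,j}\,x_{r,i}x_{r,j},\qquad
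 \Omega=\sum_{r=1}^{n/2}\sum_{i,j}u_{i,j}\,x_{2r-1,i}x_{2r,j}.
\]
For $i<j$ the coefficient of $u_{i,j}$ is $\sum_{r,s}B_{r,s}x_{r,i}x_{s,j}$. In
the symplectic case the coefficient of $u_{i,i}$ is
$\sum_{r<s}B_{r,s}x_{r,i}x_{s,i}$. All these coefficients are $G$-invariant,
and $\Omega$ is fixed by $\GL(U)$. As before, $\mathcal G=\Exp(\Omega)$ defines
a $\GL(U)$-equivariant homomorphism $q:D\to X^G$ on the graded dual $D$ of $A$.
\smallskip

A \emph{standard tableau} is now a single chain $I_1\preceq\dots\preceq I_s$ of
nonempty subsets of $[1,a]$. Its shape, given by $\lambda_r=|I_r|$ and
$\lambda_r=0$ for $r>s$, is required to satisfy, for all $r$,
\begin{equation}\label{eq:parity}
 \lambda_r\text{ is even (orthogonal case)},\qquad
 \lambda_{2r-1}=\lambda_{2r}\text{ (symplectic case)}.
\end{equation}
We identify it with $T=\prod_r\Pf(I_r)$, respectively
$T=\prod_r[I_{2r-1}\mid I_{2r}]$, where $\Pf(I)$ is the principal Pfaffian on
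$I$. These polynomials form a $\Z$-basis of $A$; see \cite[\S\S5--6]{DP76} or
Section~\ref{sec:basis}. The tableau is \emph{admissible} if $s\le n$.\smallskip

Consider any monomial $\prod_rx_{r,I_r}$ whose weight satisfies
\eqref{eq:parity}. Its coefficient in $\mathcal G$ is
\begin{equation}\label{eq:coeff2}
 \prod_r\Pf(I_r),\qquad\text{respectively}\qquad
 \pm\prod_r[I_{2r-1}\mid I_{2r}].
\end{equation}
The second formula follows from \eqref{eq:minors}. The first follows from the
usual definition of Pfaffians,
\begin{equation}\label{eq:pf}
 \Exp\Bigl(\sum_{i<j}u_{i,j}x_{r,i}x_{r,j}\Bigr)
 =\sum_{|I|\text{ even}}\Pf(I)\,x_{r,I}.
\end{equation}
So \eqref{eq:key} holds again. The standard monomials $M_T$ are now, up to
sign, the semistandard monomials whose weight satisfies \eqref{eq:parity}.

\subsection{The invariants}
The next lemma is an explicit form of the well-known fact that these groups are
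spherical in $\GL(V)$.

\begin{lemma}\label{lem:GS}
Let $f\in X_R^G$ be nonzero and let $f_\lambda$ be its component of largest
weight. Then $\lambda$ satisfies \eqref{eq:parity} and $f_\lambda$ is
primitive. In particular $f_\lambda$ contains a standard monomial.
\end{lemma}

\begin{proof}
Condition \eqref{eq:parity} follows from invariance under diagonal matrices. In
the orthogonal case, put $c$ in position $r$ and work over $R[c]/(c^2-1)$. In
the symplectic case, put $c,c^{-1}$ in positions $2r-1,2r$ and work over
$R[c,c^{-1}]$.\smallskip

Fix $r<n$. We claim that, over a ring $R'$ containing $R[\tau]$, we can write
$p_r(\tau)=\ell h$ with $\ell$ lower triangular and $h\in G(R')$.

In the orthogonal case let $R'=R[\tau,c]/(c^2(1+\tau^2)-1)$. This ring is free
with basis $1,c$ over $R[\tau,(1+\tau^2)^{-1}]$, so it contains $R[\tau]$. In
the coordinates $r,r+1$ we have
\[
 \begin{pmatrix}1&\tau\\0&1\end{pmatrix}
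 =\begin{pmatrix}c(1+\tau^2)&0\\c\tau&c\end{pmatrix}
  \begin{pmatrix}c&c\tau\\-c\tau&c\end{pmatrix}.
\]
In the symplectic case let $R'=R[\tau]$. For $r$ odd, $p_r(\tau)$ is itself
symplectic. For $r$ even, take $\ell=1-\tau e_{r+2,r-1}$ and
$h=1+\tau e_{r,r+1}+\tau e_{r+2,r-1}$. The matrix $h$ is symplectic because it
fixes $v_{r-1}\wedge v_r+v_{r+1}\wedge v_{r+2}$, where $v_1,\dots,v_n$ is the
basis of $V$. This proves the claim.\smallskip

It follows that $p_r(\tau)f=\ell f$ has no component of weight larger than
$\lambda$. Write the action of $p_r(\tau)$ as $\sum_k\tau^kP_k$, where the
operator $P_k$ raises weights by $k(\epsilon_r-\epsilon_{r+1})$. Then
$P_kf_\lambda$ is the component of $P_kf$ of weight
$\lambda+k(\epsilon_r-\epsilon_{r+1})$, so it vanishes for $k\ge1$. Hence
$f_\lambda$ is primitive. The last assertion now follows from
Corollary~\ref{cor:standard}(i).
\end{proof}

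The following theorem contains \cite[Theorem 14.4 and Corollary 14.5]{DP}.

\begin{theorem}\label{thm:other}
For the orthogonal and the symplectic group, and every commutative ring $R$,
assertions \textnormal{(i)--(v)} of Theorem~\ref{thm:main} hold with $X$ in
place of $E$ and $\GL(U)$ in place of $\GL(U)\times\GL(W)$. Moreover $X_R^G$
has a filtration by graded $\GL(U)$-submodules, compatible with base change,
with one quotient $\Delta_\lambda(U^*)_R$ for each admissible shape $\lambda$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:main} uses only \eqref{eq:key} and the fact that
a nonzero invariant contains a standard monomial. Both have just been
established.

By Lemmas~\ref{lem:GS}, \ref{lem:dominant} and~\ref{lem:weyl}, the top
component $f_\nu$ of an invariant lies in $\Delta_\nu(U^*)_R$ and contains a
standard monomial. So the top components of the $q(T^\vee)$, for $T$ of shape
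$\lambda$, have weight $\lambda$. By Lemma~\ref{lem:weyl} they form a basis of
$\Delta_\lambda(U^*)_R$. As in Theorem~\ref{thm:weyl}, $F_\lambda$ is therefore
the module of invariants all of whose weights are at most $\lambda$, and
$f\mapsto f_\lambda$ identifies $F_\lambda/F_{<\lambda}$ with
$\Delta_\lambda(U^*)_R$.
\end{proof}

\begin{remark}
The orthogonal group in characteristic two is left aside in \cite{DP}. In that
case Theorem~\ref{thm:other} concerns the nonreduced group scheme
$g\,{}^tg=1$. It makes no assertion about the reduced subgroup, or about the
group of a quadratic form.
\end{remark}

\section{The standard basis theorems}\label{sec:basis}

It remains to prove Theorem~\ref{thm:basis} and its analogues for symmetric and
alternating matrices. We use only the coefficient formulas,
Corollary~\ref{cor:standard} and Lemma~\ref{lem:GS}, none of which depends on
these theorems. In this section ``tableau'' includes ``bitableau''. It is
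enough to show that the standard tableaux of each degree $d\ge1$ form a basis
of $A_d\otimes K$ for every field $K$. Indeed, the integer matrix expressing
them in monomials is then square, and its determinant is divisible by no prime.

\subsection{Spanning}
Take $n=2d$, and let $\varphi\in D_d\otimes K$ vanish on all standard tableaux.
By \eqref{eq:key} the invariant $q(\varphi)$ contains no standard monomial, so
$q(\varphi)=0$. A monomial $u^\alpha$ of degree $d$ is a product of $d$ minors
of order one, or of $d$ Pfaffians of order two. By Lemma~\ref{lem:coeff} or
\eqref{eq:coeff2} it is, up to sign, the coefficient in $\mathcal G$ of some
exterior monomial. Hence $\langle\varphi,u^\alpha\rangle=0$ for all $\alpha$,
and $\varphi=0$.

\subsection{Independence}
This is the usual argument by leading monomials; compare
\cite[Chapter 3]{Sturmfels}. Take an even $n\ge a,b$, and let $\xi$ and $\eta$
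be $n\times a$ and $n\times b$ matrices of commuting indeterminates. For
$(u_{i,j})$ substitute ${}^t\xi\eta$ in the generic case, ${}^t\xi\xi$ in the
symmetric case, and ${}^t\xi B\xi$, with the symplectic $B$, in the alternating
case. Write $\xi_{L,I}$ for the minor of $\xi$ with rows $L$ and columns $I$.
In the three cases we obtain
\[
 [I\mid J]\mapsto\sum_L\xi_{L,I}\,\eta_{L,J},\qquad
 [I\mid J]\mapsto\sum_L\xi_{L,I}\,\xi_{L,J},\qquad
 \Pf(I)\mapsto\sideset{}{'}\sum_L\xi_{L,I},
\]
where the last sum is over the unions $L$ of pairs $\{2p-1,2p\}$. The first two
formulas are the Cauchy--Binet identity. The third follows from \eqref{eq:pf},
since $\Exp$ commutes with linear substitutions.

Order monomials lexicographically, with
$\xi_{1,1}>\xi_{1,2}>\dots>\xi_{2,1}>\cdots$, followed by the $\eta_{p,j}$ in
the same order. For $I=\{i_1<\dots<i_k\}$, the largest monomial in any
$\xi_{L,I}$ is $\xi_{1,i_1}\cdots\xi_{k,i_k}$. It occurs only for $L=[1,k]$,
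with coefficient $1$. So the image of a standard tableau has leading
coefficient $1$. In its leading monomial, the exponent of $\xi_{p,i}$ counts
the entries $i$ in column $p$ of the tableau with rows $I_r$. In the generic
case the exponent of $\eta_{p,j}$ does the same for the rows $J_r$. Since the
columns are weakly increasing, these numbers determine the tableau. Distinct
standard tableaux thus have distinct leading monomials, and so they are
linearly independent over $K$.\qed

\begin{thebibliography}{99}

\bibitem{AR} A.~M. Adamovich and G.~L. Rybnikov,
\emph{Tilting modules for classical groups and Howe duality in positive
characteristic}, Transform. Groups \textbf{1} (1996), 1--33.

\bibitem{ABW} K. Akin, D.~A. Buchsbaum and J. Weyman,
\emph{Schur functors and Schur complexes},
Adv. in Math. \textbf{44} (1982), 207--278.

\bibitem{CSW} H.~E.~A. Campbell, R.~J. Shank and D.~L. Wehlau,
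\emph{Vector invariants for the two dimensional modular representation of a
cyclic group of prime order}, Adv. Math. \textbf{225} (2010), 1069--1094.

\bibitem{DP76} C. De Concini and C. Procesi,
\emph{A characteristic free approach to invariant theory},
Adv. in Math. \textbf{21} (1976), 330--354.

\bibitem{DP} C. De Concini and C. Procesi,
\emph{Characteristic-free skew-symmetric classical invariant theory},
arXiv preprint, November 2026.

\bibitem{Donkin} S. Donkin,
\emph{On tilting modules for algebraic groups},
Math. Z. \textbf{212} (1993), 39--60.

\bibitem{DRS} P. Doubilet, G.-C. Rota and J. Stein,
\emph{On the foundations of combinatorial theory. IX. Combinatorial methods in
invariant theory}, Studies in Appl. Math. \textbf{53} (1974), 185--216.

\bibitem{Elias} B. Elias,
\emph{Light ladders and clasp conjectures}, arXiv:1510.06840.

\bibitem{Richman} D.~R. Richman,
\emph{The fundamental theorems of vector invariants},
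Adv. in Math. \textbf{73} (1989), 43--78.

\bibitem{Sturmfels} B. Sturmfels,
\emph{Algorithms in Invariant Theory}, 2nd ed., Springer, Vienna, 2008.

\bibitem{Tub} D. Tubbenhauer,
\emph{Webs and tilting modules}, lecture notes, arXiv:2612.45683.

\end{thebibliography}
\end{document}
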